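\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\BR}{\mathbb R}
\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\val}{val}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Reflected BSDEs with order-preserving reflection and monotone coefficient:
the filtrations on which they are well posed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multidimensional reflected backward stochastic differential equations whose
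reflection preserves order and commutes with adding constants, as it does in zero-sum
games with finitely many modes. The domain need not be convex or smooth, the data are
only integrable, and no condition of Mokobodzki's type is imposed. On a filtration with
continuous martingales, we prove that all such equations are well posed if and only if
the filtration carries neither a spider martingale with three rays nor a nonzero
absolutely continuous local time. Brownian filtrations have this property. As an
application, finite zero-sum stochastic games with adapted running and stopping payoffs
have a limit value as the stage duration tends to zero.
\end{abstract}

\section{Introduction}

Let $\BF=(\FF_t)_{t\in[0,T]}$ be a filtration which satisfies the usual conditions and in
which every martingale is continuous. Fix an $\FF_T$-measurable random vector $\xi$, a
coefficient $f$ and a retraction $\Pi$ of $\BR^d$ onto a closed set $C$. The subject of this
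paper is the reflected backward stochastic differential equation (RBSDE)
\begin{equation}\label{eq1}
\begin{cases}
dY_t=-f(t,Y_t)\,dt+dK_t+dM_t,\qquad Y_T=\xi,\\
Y_t\in C,\qquad dK_t\ \mbox{is directed along the cone}\ \Pi^{-1}(Y_t)-Y_t,
\end{cases}
\end{equation}
where $M$ is a local martingale. Apart from having conical fibres, $\Pi$ is only required to
preserve the coordinatewise order and to commute with adding the same constant to all
coordinates. The value of a zero-sum game, as a function of its payoffs, always has these
two properties. We ask on which filtrations (\ref{eq1}) is well posed.

Scalar RBSDEs go back to El Karoui et al.\ \cite{EKPPQ} and to Cvitani\'c and Karatzas
\cite{CK}, who connected equations with two barriers to Dynkin games. Klimsiak and
Rzymowski \cite{KR} solved such equations with optional barriers, integrable data and
monotone coefficient on an arbitrary filtration. Mokobodzki's condition, which they assume,
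can be dropped if solutions are allowed not to be semimartingales \cite{K,KR2}. In the scalar
theory, therefore, the filtration is no obstacle.

Games with several modes lead to systems, for which much less is known. Normal reflection
was treated in \cite{GP} for convex domains and in \cite{CNR} for certain non-convex ones.
Oblique reflection was studied in the convex domains of one-player switching problems
\cite{BCR,HZ,HT1}. Chassagneux and Richou \cite{CR}, who point out the lack of a general
theory, proved well-posedness for smooth convex domains and smooth directions under an
exponential moment condition, and existence in the Markovian case. For two-player switching,
Hu and Tang \cite{HT2} proved existence and left open uniqueness and the link with the game.
In \cite{DHM} partial differential equations are used instead, because no separation
condition is available. A class of games with cyclic switching is solved in \cite{HM}. These
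papers work with a Brownian filtration.

We treat (\ref{eq1}) as a special case of the inclusion
$dY\in(A(Y)-f(t,Y))\,dt+dM$, where $A$ is any multivalued operator whose resolvents have the two
properties above. We call such operators \emph{admissible}, and $C$ denotes the closure of the
domain $D(A)$. With $|\cdot|$ the maximum norm, our assumptions on the data are as follows.
\begin{enumerate}
\item[(H1)] $\xi\in C$ a.s., and $E(|\xi|+\int_0^T|f(t,a_0)|\,dt)<\infty$ for some $a_0\in D(A)$.
\item[(H2)] There is $\kappa\ge0$ such that $f_i(t,y)-f_i(t,y')\le\kappa|y-y'|$ whenever
$y_i-y'_i=|y-y'|$.
\item[(H3)] $y\mapsto f(t,y)$ is continuous.
\item[(H4)] $\int_0^T\sup_{|y|\le r}|f(t,y)|\,dt<\infty$ a.s.\ for every $r>0$.
\end{enumerate}
For $d=1$, (H2) is the usual monotonicity condition. It holds for every Lipschitz $f$,
however the coordinates are coupled.

In Section \ref{sec3} we describe two possible features of a filtration. A \emph{triple point}
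is a nonzero spider martingale with three rays, like Walsh's Brownian motion. A \emph{sticky
point} is a nonzero absolutely continuous local time, like that of sticky Brownian motion.
Our main result, Theorem \ref{main}, says that the following are equivalent:
\begin{itemize}
\item $\BF$ has no triple point and no sticky point;
\item for every admissible $A$ and all data satisfying (H1)--(H4) there is exactly one solution;
\item classical (semimartingale) solutions of (\ref{eq1}) depend continuously on $\Pi$ and $\xi$.
\end{itemize}
The first condition holds for Brownian filtrations, also after an equivalent change of
measure. The third shows that the obstruction does not come from our notion of solution.

In Section \ref{sec4} we define solutions by comparing them with constant vectors, in the
spirit of B\'enilan's integral solutions \cite{Be} and of martingales on trees \cite{P}. The central
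step of the paper is to deduce that two solutions can be compared with each other. A
deterministic precedent, which suggested one part of the proof, is a result of Descombes and
Lang \cite[Proposition 4.3]{DL}: in a space of finite combinatorial dimension, two curves along
which all distance functions are convex are at a convex distance from each other. Our argument
works where the filtration branches in at most two directions. That Brownian filtrations have
no triple point is Tsirelson's theorem \cite{T,BEKSY}.

In Section \ref{sec5} we prove existence, stability, and convergence of penalization and of
consistent monotone schemes. These are stochastic counterparts of theorems of Brezis and Pazy
\cite{BP}, and we obtain them by adapting the method of half-relaxed limits \cite{BS}.

In Section \ref{sec6} we prove necessity and turn to games. We show that a finite stochastic
game with adapted payoffs has a limit value when it is played more and more frequently. Unlike
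in \cite{S}, the transition probabilities do not shrink with the stage duration. The result
covers Dynkin games and switching games with constant costs, and for a trivial filtration it
contains the theorem of Bewley and Kohlberg \cite{BK} on the limit of $n$-stage values.

We do not treat martingales with jumps or coefficients depending on $M$. The operator $A$ is
deterministic and random barriers enter as additional coordinates, so the optional barriers
of \cite{KR} are not covered.

\section{Notation and standing assumptions}\label{sec2}

For $x\in\BR^d$ let $m(x)=\max_ix_i$, and let $I(x)$ be the set of indices at which the maximum is
attained. Thus $I(x')\subset I(x)$ for $x'$ close to $x$. For $\Gamma\subset\{1,\dots,d\}$,
$I_\Gamma(x)$ is the set of maximizers of $x_i$ over $i\in\Gamma$. For real $c$, $x+c$ has
coordinates $x_i+c$. We put
\begin{equation}\label{br}
[x,v]=\max_{i\in I(x)}v_i=\lim_{\lambda\downarrow0}\frac{m(x+\lambda v)-m(x)}{\lambda}.
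\end{equation}
The quotient is bounded by $|v|$ and decreases as $\lambda\downarrow0$.

A map $\Psi:\BR^d\to\BR^d$ is \emph{topical} if it preserves order and $\Psi(x+c)=\Psi x+c$ for real
$c$. Equivalently, $m(\Psi x-\Psi y)\le m(x-y)$. In particular, topical maps are nonexpansive.
A set $A\subset\BR^d\times\BR^d$ is an \emph{admissible operator} if for all $\lambda>0$ and $x\in\BR^d$
there is exactly one $(a,b)\in A$ with $a+\lambda b=x$, and the maps $J_\lambda:x\mapsto a$ are
topical. Then $C$ is invariant under adding constants, and by (\ref{br}),
\begin{equation}\label{acc}
[a-a',b-b']\ge0,\qquad (a,b),(a',b')\in A.
\end{equation}
Since $|J_\lambda a-a|\le\lambda|b|$, we have $J_\lambda x\to x$ for $x\in C$ as $\lambda\to0$. By the
Arzel\`a--Ascoli theorem, $J_\lambda$ converges along some sequence $\lambda_k\to0$ to a topical
retraction of $\BR^d$ onto $C$. We denote it by $J_0$. We write $A_n\to A$ if every element of $A$
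is a limit of elements of $A_n$. This holds if the resolvents with $\lambda=1$ converge pointwise.

A \emph{reflection} is a topical map $\Pi$ such that $\Pi(\Pi x+\theta(x-\Pi x))=\Pi x$ for all $x$ and
all $\theta\ge0$. Then $N_\Pi=\{(a,b):\Pi(a+b)=a\}$ is admissible with $J_\lambda=\Pi$, and the sets
$N_\Pi(a)$, $a\in C$, are cones containing $0$. For example, $(y,l,u)\mapsto(l\vee(y\wedge u),l,u)$ is
the reflection between two barriers. The reflection of optimal switching is
$(\Pi x)_i=\max_j(x_j-c_{ij})$, where $c_{ii}=0$ and $c_{ik}\le c_{ij}+c_{jk}$. Many more examples come
from the next lemma, whose second part uses the argument of \cite{BK}.

\begin{lemma}\label{alg}
If $\Psi$ is topical, then $s(\Id-\Psi)$ is admissible for every $s>0$. If $\Psi$ is also
semialgebraic and has a fixed point, then there is a reflection $\Pi$ onto the set of fixed points
of $\Psi$ such that $s(\Id-\Psi)\to N_\Pi$ as $s\to\infty$.
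\end{lemma}
\begin{proof}
The equation $y+s(y-\Psi y)=x$ says that $y$ is a fixed point of the contraction
$y\mapsto(x+s\Psi y)/(1+s)$. So it has a unique solution $\Pi_sx$, and iteration shows that $\Pi_s$ is
topical. Under the additional assumptions $s\mapsto\Pi_sx$ is semialgebraic, and it is bounded
because $\Pi_s$ fixes the fixed points of $\Psi$. Hence it has a limit $\Pi x$, and the equation shows
that $\Psi\Pi x=\Pi x$. Finally, let $s\to\infty$ in the identity
$\Pi_{\theta s}(\Pi_sx+\theta(x-\Pi_sx))=\Pi_sx$.
\end{proof}

Throughout, $T<\infty$ and all martingales on $(\Omega,\FF,\BF,\BP)$ are continuous. Hence optional
processes are predictable. We write $E_t=E(\,\cdot\,|\FF_t)$. The coefficient is progressively
measurable for fixed $y$, and for integrands of $dt$ we use optional versions. Processes of class
(D) are normed by $\|Y\|_1=\sup_\sigma E|Y_\sigma|$, where $\sigma$ ranges over stopping times.

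Every (c\`adl\`ag) semimartingale has a unique decomposition $X=X_0+M^X+K^X$, with $M^X$ a continuous
local martingale and $K^X$ of finite variation. Given a continuous increasing adapted process
$\Lambda$, let $\mu$ be the measure $d\Lambda_t\,d\BP$ on optional sets. Let $\delta X$ be an optional
density of the part of $dK^X$ that is absolutely continuous with respect to $d\Lambda$. The map
$\delta$ is linear, and relations involving it hold $\mu$-a.e. We use two standard facts.
\begin{enumerate}
\item[(D1)] If $X\ge0$, then $\ell^X=\int_0^\cdot\one_{\{X=0\}}\,dK^{X,c}$ is increasing, where $K^{X,c}$
is the continuous part of $K^X$. In particular, $\delta X\ge0$ on $\{X=0\}$.
\item[(D2)] If $X=0$ on an optional set $G$ with right-open sections, then $\delta X=0$ on $G$.
\end{enumerate}
Indeed, by the Meyer--Tanaka formula, $2\ell^X$ is the local time of $X$ at $0$. For (D2), a right-open
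set differs from its interior by a countable set, and $M^X$ is constant on every interval on which
$X$ is constant.

\section{Triple points and sticky points}\label{sec3}

Let $\Sigma$ be the class of continuous semimartingales $R\ge0$ such that $R_0=0$ and $dK^R$ is
carried by $\{R=0\}$. For such $R$ the process $K^R=\ell^R$ is increasing.

\begin{definition}
$\BF$ has a \emph{triple point} if there are $R^1,R^2,R^3\in\Sigma$ such that $R^iR^j=0$ for $i\ne j$ and
$K^{R^1}=K^{R^2}=K^{R^3}\not\equiv0$. It has a \emph{sticky point} if there is $R\in\Sigma$ such that
$K^R\not\equiv0$ and $dK^R\ll dt$. We say that $\BF$ satisfies (F) if it has neither.
\end{definition}

The natural filtration of Walsh's Brownian motion on three equally likely rays has only continuous
martingales \cite{BPY}, and it has a triple point. If $W$ is a Brownian motion, then changing time by
the inverse of $t+K^{|W|}_t$ gives a filtration with a sticky point.

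For a semimartingale $X$ let $g_t=\sup\{s<t:X_s=0\}$, with $\sup\emptyset=0$. Then $g_s=s$ for all but
countably many zeros $s$ of $X$. The balayage formula \cite[Section VI.4]{RY} states that
\begin{equation}\label{bal}
h_{g_t}X_t=h_0X_0+\int_0^th_{g_s}\,dX_s
\end{equation}
for bounded predictable $h$. Right-continuity of $X$ suffices here: for $h=\one_{[0,\tau]}$ both sides
equal $X$ stopped at $\inf\{s>\tau:X_s=0\}$, and a monotone class argument applies. In particular, if
$X\in\Sigma$ and $h\ge0$, then $h_{g_t}X_t$ belongs to $\Sigma$ and has increasing part $\int h\,dK^X$.

\begin{lemma}\label{exc}
Let $X\ge0$ be a semimartingale, and let $r$ range over the rationals in $(0,T)$.
\begin{enumerate}
\item[\rm(i)] If $D$ is optional and $\BP(X_r>0,\,g_r>0,\,g_r\in D)=0$ for all $r$, then $\ell^X$ does not
charge $D$.
\item[\rm(ii)] There are $R^r\in\Sigma$, constant on $[r,T]$ and vanishing on $\{X=0\}\cap[0,r)$, such that
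every optional set charged by $\ell^X$ is charged by some $K^{R^r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $h=\one_{D\cap(0,T]}$. If $t<T$ and $X_t>0$, then $X_r>0$ and $g_r=g_t$ for $r$ slightly larger than
$t$. So $h_{g_t}X_t=0$ on $[0,T)$, and (\ref{bal}) gives $h_{g_s}\,dK^X_s=0$ there. Restricting this to
$\{X=0\}$ yields $h\,d\ell^X=0$.

(ii) Let $B^r$ be the dual predictable projection of $\one_{\{0<g_r\le t\}}$. Let $N$ be the union of the
sets of jump times of the processes $B^r$, and put $\Omega_r=\{g_r>0,\,g_r\notin N\}$. The process
$\one_{\Omega_r}\one_{\{g_r\le t\}}$ has the continuous dual predictable projection
$L^r=\int\one_{N^c}\,dB^r$. Its optional projection $R^r$ differs from $L^r$ by a martingale. So $R^r$ is
continuous, starts from $0$ and is constant on $[r,T]$.

For a stopping time $\tau$ we have $\BP(\Omega_r,\,g_r=\tau)=E\Delta L^r_\tau=0$. On $\{X_\tau=0,\,\tau<r\}$ we
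have $g_r\ge\tau$, and hence $R^r_\tau=0$. By the section theorem, $R^r=0$ on $\{X=0\}\cap[0,r)$. By
continuity, $R^r_{g_r}=0$ on $\Omega_r$. Therefore $E\int\one_{\{R^r>0\}}\,dL^r=0$, that is, $R^r\in\Sigma$.
If no $L^r$ charges $D$, then (i) applies to $D\setminus N$. Since $N$ has countable sections, $\ell^X$
does not charge $D$.
\end{proof}

\begin{lemma}\label{loc}
\begin{enumerate}
\item[\rm(i)] If $\BF$ has no sticky point and $\Lambda_t=t$, then $\delta X=0$ on $\{X=0\}$ for every
semimartingale $X$.
\item[\rm(ii)] Let $\BF$ have no triple point, and let $\Lambda$ be arbitrary. If $X^1,X^2,X^3\ge0$ are
semimartingales with $X^iX^j=0$ for $i\ne j$, then $\min_k\delta X^k=0$ on $\{X^1=X^2=X^3=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $X\ge0$ and that $\delta X>0$ on an optional set $D\subset\{X=0\}$ with $\mu(D)>0$. Take $R^r$
from Lemma \ref{exc}. After removing a $\mu$-null set from $D$, we have $dK^{R^r}=\delta R^r\,d\Lambda$ on
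$D$ for all $r$. As $\ell^X$ charges $D$, the set $D'=D\cap[0,r)\cap\{\delta R^r>\eta\}$ has positive measure
for some $r$ and some $\eta>0$. For any optional $D''\subset D'$, apply (\ref{bal}) to $R^r$ with
$h=\one_{D''}/\delta R^r$. We obtain $R\in\Sigma$ such that
\[
K^R=\int_0^\cdot\one_{D''}\,d\Lambda,\qquad R=0\ \mbox{ on }\{X=0\}\cap[0,r).
\]
If $\Lambda_t=t$, this gives a sticky point. Applying the argument to $X^+$ and $X^-$ proves (i).

If (ii) fails, apply the argument successively to $X^1,X^2,X^3$, shrinking the set each time, and use
the last set as $D''$ for all three. The resulting processes, stopped at the smallest of the three
times $r$, form a triple point.
\end{proof}

The absence of triple points will be used only through the following inequality.

\begin{proposition}\label{mid}
Let $\BF$ have no triple point, and let $X^1,\dots,X^k$ be semimartingales. Then on
$H=\{X^1=\dots=X^k\}$,
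\[
2\min_i\delta X^i\le\delta\big(\max_iX^i+\min_iX^i\big)\le2\max_i\delta X^i .
\]
\end{proposition}
\begin{proof}
We may assume $k\ge2$. Let $\mathcal L$ be the countable family of functions on $\BR^k$ generated from the
functions $x_i-x_j$ by maxima and rational linear combinations. They are positively homogeneous and
invariant under adding constants, so they are determined by their restrictions to the compact set
$\mathbb S=\{\min_ix_i=0,\ \max_ix_i=1\}$. The restrictions separate points and include the constant $1$.
By the lattice version of the Stone--Weierstrass theorem, they are dense in $C(\mathbb S)$.

For $F\in\mathcal L$, the semimartingale $F(X)$ vanishes on $H$. By (D1), at $\mu$-a.e.\ point of $H$ the map
$F\mapsto\delta F(X)$ is $\mathbb Q$-linear and positive. So it is integration against a finite measure on
$\mathbb S$. If the support of this measure contained three points, then by density there would be three
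nonnegative functions of the form $(F-\frac12)^+$ with disjoint supports and positive integrals. By Lemma
\ref{loc}(ii) this happens only on a null set.

Hence at a.e.\ point of $H$ there are $u,v\in\BR^k$ such that $\delta F(X)=F(u)+F(v)$ for all
$F\in\mathcal L$. With $c=\delta X^1-u_1-v_1$ we get
\[
\delta X^i=c+u_i+v_i,\qquad
\delta\big(\max_iX^i+\min_iX^i\big)=2c+(\max u+\min v)+(\min u+\max v).
\]
Each of the two terms in parentheses on the right lies between $\min_i(u_i+v_i)$ and $\max_i(u_i+v_i)$.
\end{proof}

The statement on triple points in the next proposition is due to Tsirelson \cite{T}, and the proof
follows his coupling method as developed in \cite{BEKSY}. Warren \cite{W} applied that method to sticky
Brownian motion. We give the argument because we need it for arbitrary sticky points.

\begin{proposition}\label{brown}
The augmented filtration of a Brownian motion $W$ of finite or countable dimension satisfies {\rm(F)}.
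It does so under every equivalent probability measure.
\end{proposition}
\begin{proof}
Let $R\in\Sigma$ and $L=K^R$. By stopping we may assume that both are bounded. Let
$W'=\rho W+\sqrt{1-\rho^2}\,\tilde W$, where $0<\rho<1$ and $\tilde W$ is an independent copy of $W$. We work
in the filtration of $(W,\tilde W)$, and a prime denotes the same functional evaluated at $W'$. For every
random variable $Z$ we have $Z'\to Z$ in probability as $\rho\to1$. For every event $B$, Nelson's
hypercontractive inequality gives $\BP(B\cap B')\le\BP(B)^{2/(1+\rho)}$.

Let $g_r$ be the last zero of $R$ before $r$. By (\ref{bal}), $\one_{\{g_t=s\}}R_t$ is a nonnegative local
martingale starting from $0$, so it vanishes. Thus $g_r$ has no atoms on $\{R_r>0\}$. Split $[0,r]$ into
intervals $\Delta_j$ with $p_j=\BP(R_r>0,\,g_r\in\Delta_j)\le\eta$. Then
\[
\BP(R_r>0,\,R'_r>0,\,g_r=g'_r)\le\sum_jp_j^{2/(1+\rho)}\le\eta^{(1-\rho)/(1+\rho)},
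\]
so this probability is $0$. By Lemma \ref{exc}(i), $K^{R\wedge R'}$ does not charge $\{R=R'=0\}$. Applying
(D1) to $R-R\wedge R'$ and $R'-R\wedge R'$, we get
$dK^{R\wedge R'}\le\one_{\{R'>0\}}\,dL+\one_{\{R>0\}}\,dL'$. By symmetry,
$E(R_T\wedge R'_T)\le2E\int\one_{\{R'>0\}}\,dL$. Since $ER_T=EL_T$,
\begin{equation}\label{half}
\liminf_{\rho\to1}E\int_0^T\one_{\{R'_t>0\}}\,dL_t\ge\tfrac12EL_T .
\end{equation}
For a triple point, summing (\ref{half}) over the three rays gives $EL_T\ge\frac32EL_T$. If $dL\ll dt$, the
left-hand side of (\ref{half}) equals $E\int\one_{\{R>0\}}\,dL=0$. In both cases $L=0$.

An equivalent change of measure preserves continuity of all martingales, and it does not change local
times. So a triple or sticky point under the new measure would contradict Lemma \ref{loc} under the old one.
\end{proof}

\section{Definition of a solution and a comparison theorem}\label{sec4}

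Below, $\varphi$ and $\psi$ are $\BR^d$-valued progressively measurable processes with
$\int_0^T(|\varphi|+|\psi|)\,dt<\infty$ a.s.

\begin{definition}\label{sol}
Let $Y$ be a c\`adl\`ag adapted $C$-valued process of class (D). It is a \emph{subsolution} for $(A,\varphi)$
if for every $(a,b)\in A$,
\[
m(Y_t-a)+\int_0^t[Y_s-a,\varphi_s-b]\,ds
\]
is a local submartingale. It is a \emph{supersolution} if the same is true of
\[
m(a-Y_t)+\int_0^t[a-Y_s,b-\varphi_s]\,ds .
\]
It is a \emph{solution} of RBSDE$(\xi,f,A)$ if $Y_T=\xi$ and $Y$ is both a subsolution and a supersolution for
$(A,f(\cdot,Y))$.
\end{definition}

Since martingales are continuous, local submartingales have no negative jumps. So a subsolution $U$ satisfies
$m(U_{t-}-a)\le m(U_t-a)$ for all $t$ and all $a$ in a countable dense subset of $D(A)$, and hence for all
$a\in C$. Taking $a=U_t$ gives $U_{t-}\le U_t$. Likewise, a supersolution $V$ satisfies $V_{t-}\ge V_t$.
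In particular, solutions are continuous.

\begin{definition}
A continuous $C$-valued semimartingale $Y$ of class (D) is a \emph{classical solution} of RBSDE$(\xi,f,A)$ if
$Y_T=\xi$ and
\[
dY_t=-f(t,Y_t)\,dt+\beta_t\,d\Lambda_t+dM^Y_t,\qquad (Y_t,\beta_t)\in A\quad d\Lambda\mbox{-a.e.}
\]
Here $\Lambda_t=t$ in general, while for $A=N_\Pi$ any continuous increasing adapted $\Lambda$ is allowed.
\end{definition}

\begin{proposition}\label{class}
A classical solution is a solution.
\end{proposition}
\begin{proof}
We may assume that $dt=\theta_t\,d\Lambda_t$, since for $A=N_\Pi$ we can replace $\Lambda_t$ by $\Lambda_t+t$ and
rescale $\beta$. If $(a,b)\in A$, then $(a,\theta_tb)\in A$. By (\ref{acc}), $\beta_i\ge\theta b_i$ for some
$i\in I(Y-a)$. By (D1), $dK^{m(Y-a)}\ge dK^{Y_i}$ on $\{i\in I(Y-a)\}$. Hence
$dK^{m(Y-a)}\ge-[Y-a,f(\cdot,Y)-b]\,dt$. The other inequality is symmetric.
\end{proof}

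\begin{theorem}\label{comp}
Assume {\rm(F)}. Let $U$ be a subsolution for $(A,\varphi)$ and $V$ a supersolution for $(A,\psi)$. Then
\[
X_t=m(U_t-V_t)+\int_0^t[U_s-V_s,\varphi_s-\psi_s]\,ds
\]
is a local submartingale.
\end{theorem}
\begin{proof}
\emph{Step 1: reduction to ordered processes.} Let $\tau\le T$ be a stopping time such that
$\int_0^\tau(|\varphi|+|\psi|)\,dt$ is bounded. Let $Z=M-K$ be the Doob--Meyer decomposition of the Snell envelope
of the stopped process $X^\tau$. It is enough to prove that $K=0$, for then $X_\sigma\le E(X_\tau|\FF_\sigma)$ for
all stopping times $\sigma\le\tau$.

The envelope is c\`adl\`ag, $K$ is constant after $\tau$, and $\int(Z_--X^\tau_-)\,dK=0$ (see \cite{EK} or
\cite[Section 5]{KR}). Since $X$ has no negative jumps, $\Delta K_t>0$ would give
$Z_{t-}=X_{t-}\le X_t\le Z_t<Z_{t-}$. So $K$ is continuous, and $dK$ is carried by $\{Z=X\}\cap[0,\tau)$.

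Put $e=[U-V,\varphi-\psi]$. Replace $V$ by $V+Z-\int_0^\cdot e\,ds$ and $\psi$ by $\psi+e$, keeping the old
names. We have only added scalars, so $V$ is still $C$-valued and sets of maximizers are unchanged. Now
\begin{equation}\label{ord}
U\le V\ \mbox{ on }[0,\tau),\qquad m(U-V)=0\quad dK\mbox{-a.e.},\qquad
\varphi_i\le\psi_i\ \mbox{ for }i\in I(U-V),
\end{equation}
and for $(a,b)\in A$ the processes
\begin{equation}\label{tests}
m(U-a)+\int_0^\cdot[U-a,\varphi-b]\,ds,\qquad m(a-V)+\int_0^\cdot[a-V,b-\psi]\,ds-K
\end{equation}
are local submartingales. Suppose that $K\not\equiv0$.

\emph{Step 2: a homogeneous part of the contact set.} If $dK$ is a.s.\ singular with respect to $dt$, let
$\Lambda=K$ and $H=\{m(U-V)=0\}\cap[0,\tau)$. Otherwise let $\Lambda_t=t$, and let $H$ be the part of this set
where $\delta K\ge7\varepsilon$, with $\varepsilon>0$ small. In both cases $0<\mu(H)<\infty$.

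To \emph{shrink} $H$ means to replace it by an optional subset of positive measure. By shrinking finitely many
times we obtain the following properties, which survive further shrinking.
\begin{enumerate}
\item[(a)] $I(U-V)$ equals a fixed set $I_0$ on $H$, and $I(U(\theta)-V(\theta'))\subset I_0$ for all
$\theta,\theta'\in H$.
\item[(b)] Each difference $U_i-U_j$ or $V_i-V_j$ is either constant on $H$ or has an atomless law under $\mu|_H$.
\end{enumerate}
For (a), make $V_j-U_j$ bounded away from $0$ for $j\notin I_0$, and then make the oscillation of $V$ small. For
(b), restrict to an atom whenever there is one.

On $H$ we have $U_i=V_i$ for $i\in I_0$. Divide $I_0$ into \emph{blocks}, putting $i$ and $j$ together if
$U_i-U_j$ is constant on $H$. By (a) and (b), for $\mu\otimes\mu$-a.e.\ $(\theta,\theta')\in H\times H$,
\begin{enumerate}
\item[(c)] $\Gamma=I(U(\theta)-V(\theta'))$ is a single block, and both $(U,V)(\theta)$ and $(U,V)(\theta')$ lie in
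the support of the law of $(U,V)$ under $\mu|_H$.
\end{enumerate}

\emph{Step 3: the singular case.} Here $\delta K=1$, and $\delta$ annihilates integrals with respect to $ds$. By
(\ref{tests}),
\begin{equation}\label{sing}
\delta m(U-a)\ge0,\qquad\delta m(a-V)\ge1,\qquad a\in D(A).
\end{equation}
Fix a countable dense set $D_0\subset D(A)$. For $x\in C$ and a nonempty set of indices $\Gamma$, define the
families of index sets
\begin{align*}
\mathcal P(x)&=\{I(x-a):a\in D_0\},&
\mathcal U_\Gamma(x)&=\bigcap_{\eta>0}\{I_\Gamma(a-x):a\in D_0,\ |a-x|<\eta\},\\
\mathcal Q(x)&=\{I(a-x):a\in D_0\},&
\mathcal V_\Gamma(x)&=\bigcap_{\eta>0}\{I_\Gamma(x-a):a\in D_0,\ |a-x|<\eta\}.
\end{align*}
The families in the intersections are finite, so they do not depend on $\eta$ once it is small. Approximating
by points of $D_0$, we see that for $x'\in C$ close to $x$,
\begin{equation}\label{germ}
I_\Gamma(x'-x)\mbox{ contains a member of }\mathcal U_\Gamma(x),\quad
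I_\Gamma(x-x')\mbox{ contains a member of }\mathcal V_\Gamma(x).
\end{equation}
All these families are Borel functions of $x$ with finitely many values. Shrink $H$ so that $\mathcal P(U)$,
$\mathcal Q(V)$, $\mathcal U_\Gamma(U)$ and $\mathcal V_\Gamma(V)$ are constant on $H$ for every $\Gamma$. Denote their
values by $\mathcal P,\mathcal Q,\mathcal U_\Gamma,\mathcal V_\Gamma$.

Now take $\theta,\theta',\Gamma$ as in (c), and put $x=U(\theta)$, $y=V(\theta)$, $y'=V(\theta')$. For $a$ close to
$y'$ we have $I(x-a)=I_\Gamma(y'-a)$. For $a$ close to $x$ we have $I(a-y')=I_\Gamma(a-x)$. Hence
\[
\mathcal V_\Gamma\subset\mathcal P=\mathcal P(x),\qquad\mathcal U_\Gamma\subset\mathcal Q=\mathcal Q(y).
\]
For $S\in\mathcal V_\Gamma$ choose $a_S\in D_0$ with $I(x-a_S)=S$. For $S\in\mathcal U_\Gamma$ choose $a'_S\in D_0$
with $I(a'_S-y)=S$. Consider the semimartingales
\[
P^S=m(U-a_S)-m(x-a_S),\quad S\in\mathcal V_\Gamma,\qquad
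Q^S=m(a'_S-y)-m(a'_S-V),\quad S\in\mathcal U_\Gamma .
\]
By (\ref{sing}), $\delta P^S\ge0$ and $\delta Q^S\le-1$.

Let $O$ be a small open neighbourhood of $(x,y)$, and let $G=\{(U,V)\in O\}\cap[0,\tau)$. The set $G$ is
right-open, and $\mu(G\cap H)>0$ by (c). Since $x=y$ on $\Gamma$, on $G$ we have
\[
P^S=\max_{i\in S}(U_i-x_i),\qquad Q^S=\min_{i\in S}(V_i-x_i).
\]
By (\ref{germ}), at each point of $G$ some $S\in\mathcal U_\Gamma$ is contained in $I_\Gamma(U-x)$, and some
$S\in\mathcal V_\Gamma$ is contained in $I_\Gamma(y-V)$. As $U\le V$, it follows that on $G$,
\[
\max_SP^S\le\max_{i\in\Gamma}(U_i-x_i)\le\max_SQ^S,\qquad
\min_SP^S\le\min_{i\in\Gamma}(V_i-x_i)\le\min_SQ^S .
\]
So the semimartingale
\[
\Theta=\big(\max_SQ^S+\min_SQ^S\big)-\big(\max_SP^S+\min_SP^S\big)
\]
is nonnegative on $G$. Because $\Gamma$ is a block, all the processes $P^S$ and $Q^S$ coincide on $G\cap H$. Thus
$\Theta=0$ there, and (D1), (D2) give $\delta\Theta=\delta(\Theta^+)\ge0$ on $G\cap H$. On the other hand,
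Proposition \ref{mid} gives
\[
\delta\Theta\le2\max_S\delta Q^S-2\min_S\delta P^S\le-2\quad\mbox{on }G\cap H .
\]
This is a contradiction.

\emph{Step 4: the non-singular case.} Here $\Lambda_t=t$. Shrink $H$ so that
$|\varphi-\varphi^0|\le\varepsilon$ and $|\psi-\psi^0|\le\varepsilon$ on $H$ for constant vectors $\varphi^0,\psi^0$.
By (\ref{ord}), $\varphi^0_i\le\psi^0_i+2\varepsilon$ for $i\in I_0$.

Next consider each $i\in I_0$ in turn. If $U_i$ agrees with a semimartingale $X^i$ on a non-null part of $H$,
shrink $H$ so that $U_i=X^i$ and $|\delta X^i-\alpha_i|\le\varepsilon$ on $H$ for a constant $\alpha_i$. Otherwise put
$\alpha_i=0$. By Lemma \ref{loc}(i) we then have:
\begin{enumerate}
\item[(d)] If $i\in I_0$, $X'$ is a semimartingale and $X'-U_i$ is constant on an optional set $H'\subset H$ of
positive measure, then $|\delta X'-\alpha_i|\le\varepsilon$ on $H'$.
\end{enumerate}

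Take $\theta,\theta',\Gamma$ as in (c), fix $\gamma\in\Gamma$, and put
\[
x=U(\theta),\qquad y=V(\theta'),\qquad z=\tfrac12(x+y),\qquad w=J_0z\in C.
\]
Then $I(x-z)=I(z-y)=\Gamma$. Since $J_0$ is topical and fixes $C$,
\begin{equation}\label{ret}
m(x'-w)\le m(x'-z),\qquad m(w-x')\le m(z-x'),\qquad x'\in C.
\end{equation}
Taking $x'=x$ in the first inequality and $x'=y$ in the second shows that $w=z$ on $\Gamma$.

By (c), $I(U-z)\subset\Gamma$ on a non-null set $H_1\subset H$. As $\Gamma$ is a block, $I(U-z)=\Gamma$ there. By
(\ref{ret}), $\gamma\in I(U-w)$ on $H_1$. In the same way $\gamma\in I(w-V)$ on a non-null set $H_2\subset H$. By (b),
after removing null sets,
\begin{align*}
I(U-w)&=\Gamma_1:=\{i:U_i-U_\gamma=w_i-w_\gamma\mbox{ on }H\}\quad\mbox{on }H_1,\\
I(w-V)&=\Gamma_2:=\{i:V_i-V_\gamma=w_i-w_\gamma\mbox{ on }H\}\quad\mbox{on }H_2 .
\end{align*}
Clearly $\gamma\in\Gamma_1\cap\Gamma_2\subset I_0$. Let $\chi=\varphi^0$ on $\Gamma_1$ and $\chi=\psi^0$ outside $\Gamma_1$.
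Then $\chi\le\psi^0+2\varepsilon$ on $\Gamma_2$. Put
\[
a=J_\lambda(w+\lambda\chi),\qquad b=\chi-\frac{a-w}{\lambda},\qquad q=\frac{a_\gamma-w_\gamma}{\lambda}.
\]
Then $(a,b)\in A$, and $a\to w$ as $\lambda\to0$. So we can fix $\lambda$ and non-null sets $H'_k\subset H_k$ such that
\[
I(U-a)=I_{\Gamma_1}(w-a)\ \mbox{ on }H'_1,\qquad I(a-V)=I_{\Gamma_2}(a-w)\ \mbox{ on }H'_2 .
\]
For $i\in I_{\Gamma_1}(w-a)$ we have $\chi_i-b_i\le q$, so $[U-a,\varphi-b]\le q+\varepsilon$ on $H'_1$. By
(\ref{tests}), $\delta m(U-a)\ge-q-\varepsilon$ there. Since $m(U-a)-U_\gamma$ is constant on $H'_1$, (d) gives
\[
\alpha_\gamma\ge-q-2\varepsilon .
\]
For $i\in I_{\Gamma_2}(a-w)$ we have $\chi_i-b_i\ge q$, so $[a-V,b-\psi]\le-q+3\varepsilon$ on $H'_2$. By
(\ref{tests}) and $\delta K\ge7\varepsilon$, we get $\delta m(a-V)\ge q+4\varepsilon$ there. Since
$-m(a-V)-U_\gamma$ is constant on $H'_2$, (d) gives
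\[
\alpha_\gamma\le-q-3\varepsilon .
\]
This is again a contradiction. Hence $K=0$.
\end{proof}

\begin{corollary}\label{est}
Assume {\rm(F)}. Let $Y$ and $Y'$ solve {\rm RBSDE}$(\xi,f,A)$ and {\rm RBSDE}$(\xi',f',A)$, where $f$ satisfies
{\rm(H2)}. Then for stopping times $\sigma\le\tau$ and $(a,b)\in A$,
\begin{align}
|Y_\sigma-Y'_\sigma|&\le e^{\kappa T}E\Big(|Y_\tau-Y'_\tau|+\int_\sigma^\tau|f-f'|(s,Y'_s)\,ds\,\Big|\,\FF_\sigma\Big),
\label{e1}\\
|Y_\sigma-a|&\le e^{\kappa T}E\Big(|\xi-a|+\int_\sigma^T(|f(s,a)|+|b|)\,ds\,\Big|\,\FF_\sigma\Big).\label{e2}
\end{align}
For {\rm(\ref{e2})}, {\rm(H2)} may be replaced by the condition that $\pm f_i(t,y)\le|f(t,a)|+\kappa|y-a|$
whenever $\pm(y_i-a_i)=|y-a|$.
\end{corollary}
\begin{proof}
Let $\bar Y=Y-Y'$, so that $|\bar Y|=m(\bar Y)\vee m(-\bar Y)$. By (D1), Theorem \ref{comp} and (H2), on the set
$\{|\bar Y|=m(\pm\bar Y)\}$ we have
\[
dK^{|\bar Y|}\ge dK^{m(\pm\bar Y)}\ge-\big(\kappa|\bar Y|+|f-f'|(t,Y'_t)\big)\,dt .
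\]
Multiply by $e^{\kappa t}$, localize and use the class (D) property. This gives (\ref{e1}). The proof of
(\ref{e2}) is the same, with Definition \ref{sol} in place of Theorem \ref{comp}.
\end{proof}

\section{Existence, approximation and stability}\label{sec5}

\subsection{Passage to the limit}

The first lemma does not use (F).

\begin{lemma}\label{clos}
Let $Y^n$ solve {\rm RBSDE}$(\xi_n,\varphi^n,A_n)$. Assume that $A_n\to A$, that
$\int_0^T|\varphi^n-\varphi|\,dt\to0$ in probability, and that $\|Y^n-Y\|_1\to0$ for a $C$-valued optional process
$Y$. Then $Y$ solves {\rm RBSDE}$(Y_T,\varphi,A)$.
\end{lemma}
\begin{proof}
The convergence is uniform in probability, so $Y$ is continuous. It is also of class (D). Let $(a_n,b_n)\in A_n$
tend to $(a,b)\in A$. By (\ref{br}),
\begin{equation}\label{quot}
m(Y^n-a_n)+\frac1\lambda\int_0^\cdot\big(m(Y^n-a_n+\lambda(\varphi^n-b_n))-m(Y^n-a_n)\big)\,ds
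\end{equation}
is a continuous local submartingale. This property is preserved under uniform convergence in probability. Let
$n\to\infty$ and then $\lambda\downarrow0$. The supersolution property is symmetric.
\end{proof}

Under (F), no convergence of $Y^n$ has to be assumed.

\begin{proposition}\label{relax}
Assume {\rm(F)}, and let $\varphi$ be bounded. Let $Y^n$ be uniformly bounded c\`adl\`ag adapted processes in $\BR^d$
such that $Y^n_T\to\xi\in C$ a.s. Suppose that for every $(a,b)\in A$ there are vectors $b_n\to b$ and c\`adl\`ag
functions $a_n(\cdot)$ converging uniformly to $a$ such that, for both signs,
\begin{equation}\label{app}
m(\pm(Y^n-a_n))+\int_0^\cdot[\pm(Y^n-a_n),\pm(\varphi-b_n)]\,ds\quad\mbox{is a submartingale.}
\end{equation}
Then {\rm RBSDE}$(\xi,\varphi,A)$ has a solution $Y$, and $Y^n_t\to Y_t$ a.s.\ for every $t$.
\end{proposition}
\begin{proof}
Let $\bar U=\limsup_nY^n$, taken coordinatewise. Then $m(\bar U-z)=\limsup_nm(Y^n-z)$ for all $z$. Given
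$\lambda>0$ and $x\in\BR^d$, take $(a,b)\in A$ with $a+\lambda b=x$. Integrate $e^{-t/\lambda}$ against the
submartingale (\ref{quot}), with $\varphi^n=\varphi$, and apply Fatou's lemma. We get, for $s\le t$,
\begin{equation}\label{res}
m(\bar U_s-J_\lambda x)\le E_s\Big(e^{-\frac{t-s}\lambda}m(\bar U_t-J_\lambda x)
+\frac1\lambda\int_s^te^{-\frac{r-s}\lambda}m(\bar U_r+\lambda\varphi_r-x)\,dr\Big).
\end{equation}
Both sides are Lipschitz in $x$, so we may take $x=\bar U_s$. With $t=s+\lambda$ this gives
\[
(1-e^{-1})\,m(\bar U_s-J_\lambda\bar U_s)\le E_s\Big(|\bar U_{s+\lambda}-\bar U_s|
+\frac1\lambda\int_s^{s+\lambda}|\bar U_r-\bar U_s|\,dr\Big)+\lambda\|\varphi\|_\infty .
\]
By continuity of translations, the right-hand side tends to $0$ in $L^1(ds\otimes\BP)$ as $\lambda\to0$. Taking
$\lambda=\lambda_k$, we find that $\bar U_s\le J_0\bar U_s$ a.s.\ for a.e.\ $s$. Let $\mathbb D\subset[0,T)$ be a countable
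dense set of such times. Since $J_0$ is topical and fixes $C$,
\[
m(J_0\bar U_s-a)=m(\bar U_s-a),\qquad s\in\mathbb D,\ a\in C .
\]

By (\ref{res}), for $a\in D(A)$ the process $e^{-t/\lambda}m(\bar U_t-a)$ differs from a bounded submartingale by a
continuous process. Hence, almost surely, $m(J_0\bar U_s-a)$ has one-sided limits along $\mathbb D$ for all $a$ in a
countable dense subset of $D(A)$, and so for all $a\in C$. A point $z\in C$ is determined by the function
$a\mapsto m(z-a)$ on $C$. Therefore the bounded process $J_0\bar U$ itself has one-sided limits along $\mathbb D$.

Let $U_t$ be its right limit for $t<T$, and let $U_T=\xi$. Then $U$ is c\`adl\`ag, adapted and $C$-valued. A bounded
submartingale is dominated by its right limit, so $m(\bar U_t-a)\le m(U_t-a)$ for all $a\in C$ a.s. Taking $a=U_t$ gives
$\bar U_t\le U_t$ a.s.\ for every $t$. Using this in the integrand of (\ref{res}) and passing to right limits, we see that
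$U$ satisfies (\ref{res}). Removing the exponential weight and letting $\lambda\downarrow0$ shows that $U$ is a subsolution
for $(A,\varphi)$.

The same argument, applied to $-Y^n$ and the operator $\{(-a,-b):(a,b)\in A\}$, gives a supersolution $V$ with $V_T=\xi$
and $V_t\le\liminf_nY^n_t$. By Theorem \ref{comp}, $m(U-V)$ is a bounded submartingale vanishing at $T$, so $U\le V$.
Hence $Y=U=V$ is a solution and $Y^n_t\to Y_t$.
\end{proof}

\subsection{Coefficients independent of the solution}

Let $h=T/n$ and $t_k=kh$. Given topical maps $\Psi_n$, define
\begin{equation}\label{sch}
Y^n_T=\xi,\qquad Y^n_t=E_t\Big(\Psi_n(Y^n_{t_{k+1}})+\int_t^{t_{k+1}}\varphi_s\,ds\Big),\quad t\in[t_k,t_{k+1}).
\end{equation}
We call the scheme \emph{consistent} with $A$ if $h^{-1}(\Id-\Psi_n)\to A$. The choice $\Psi_n=J_h$ is consistent, because
$(a+hb,b)\in h^{-1}(\Id-J_h)$ for $(a,b)\in A$.

\begin{theorem}\label{lin}
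Assume {\rm(F)}. Let $\xi\in C$ a.s.\ and $E(|\xi|+\int_0^T|\varphi|\,dt)<\infty$. Then {\rm RBSDE}$(\xi,\varphi,A)$ has a
unique solution $Y$. For every consistent scheme and every $t$, $Y^n_t\to Y_t$ a.s.\ and in $L^1$.
\end{theorem}
\begin{proof}
Uniqueness follows from (\ref{e1}). Suppose first that $\xi$ and $\varphi$ are bounded. Given $(a,b)\in A$, choose $a_n\to a$
with $b_n=h^{-1}(a_n-\Psi_na_n)\to b$. Put $a_n(t)=a_n-(t-t_k)b_n$ on $[t_k,t_{k+1})$, and $a_n(T)=a_n$. Between grid points,
$Y^n-a_n(\cdot)$ is a continuous semimartingale with drift $b_n-\varphi$. At a grid point $t_k>0$ it jumps from
$\Psi_nY^n_{t_k}-\Psi_na_n$ to $Y^n_{t_k}-a_n$, so both processes $m(\pm(Y^n-a_n(\cdot)))$ have a nonnegative jump. Together
with (D1), this proves (\ref{app}). Property (\ref{app}) also shows that the processes $Y^n$ are uniformly bounded. So
Proposition \ref{relax} applies.

In general, approximate $(\xi,\varphi)$ in $L^1$ by bounded data $(\xi^j,\varphi^j)$ with $\xi^j\in C$. By (\ref{e1}) and Lemma
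\ref{clos}, the corresponding solutions converge to a solution $Y$. The change of data moves both $Y_t$ and $Y^n_t$ by at most
$E_t(|\xi-\xi^j|+\int_0^T|\varphi-\varphi^j|\,ds)$. This bound does not depend on $n$, so the convergence follows.
\end{proof}

\begin{remark}
Solutions need not be semimartingales. Let $u:\BR\to\BR$ be nondecreasing and $1$-Lipschitz, and consider the reflection
$\Pi x=(x_1,x_2,x_2+u(x_1-x_2))$. In the filtration of a Brownian motion $W$, the scheme with $\Psi_n=\Pi$ shows that
$(W,0,u(W))$ is a solution with $f=0$. It is a semimartingale only if $u$ is a difference of convex functions \cite{CJPS}.
\end{remark}

\subsection{Monotone coefficients}

\begin{theorem}\label{exist}
Assume {\rm(F)} and {\rm(H1)--(H4)}. Then {\rm RBSDE}$(\xi,f,A)$ has a unique solution.
\end{theorem}
\begin{proof}
Uniqueness follows from (\ref{e1}). After a translation we may assume that $a_0=0$. Fix $b$ with $(0,b)\in A$.

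Suppose first that $f$ is uniformly Lipschitz in $y$. Consider the map which sends a progressively measurable process $y$ to
the solution of RBSDE$(\xi,f(\cdot,y),A)$. By Theorem \ref{lin} and (\ref{e1}), it is a contraction for the norm
$E\int_0^Te^{\beta t}|y_t|\,dt$ when $\beta$ is large. Its fixed point is a solution.

Next let $f$ be general, with $\xi$ and $f(\cdot,0)$ bounded. Put
\[
r=1+e^{\kappa T}\big(\|\xi\|_\infty+T\|f(\cdot,0)\|_\infty+T|b|\big),\qquad\rho_t=\sup_{|y|\le r+2}|f(t,y)|.
\]
Let $\eta_k$ be smooth probability densities supported in $\{|y|\le1/k\}$, and set
\[
f_k(t,y)=f(t,0)+\one_{\{\rho_t\le k\}}\big((f*\eta_k)(t,y)-(f*\eta_k)(t,0)\big).
\]
Each $f_k$ satisfies (H2) with the same $\kappa$. Let $\vartheta:\BR^d\to[0,1]$ be Lipschitz, equal to $1$ for $|y|\le r$ and
to $0$ for $|y|\ge r+1$. Then $\vartheta f_k$ is uniformly Lipschitz, so RBSDE$(\xi,\vartheta f_k,A)$ has a solution $Y^k$. By
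the last assertion of Corollary \ref{est}, $|Y^k|\le r$. Thus $Y^k$ solves RBSDE$(\xi,f_k,A)$.

Let $\tau_j=\inf\{t:\int_0^t\rho\,ds\ge j\}\wedge T$. By (\ref{e1}),
\[
\|Y^k-Y^l\|_1\le e^{\kappa T}\Big(E\int_0^{\tau_j}\sup_{|y|\le r}|f_k-f_l|(t,y)\,dt+4r\,\BP(\tau_j<T)\Big).
\]
By (H3) and (H4), $\sup_{|y|\le r}|f_k-f|$ tends to $0$ a.e.\ and is bounded by $4\rho$, and $\BP(\tau_j<T)\to0$. So $(Y^k)$ is a
Cauchy sequence. By Lemma \ref{clos}, its limit solves RBSDE$(\xi,f,A)$.

Finally, for general data use $\xi\one_{\{|\xi|\le k\}}$ and $f(t,y)-f(t,0)\one_{\{|f(t,0)|>k\}}$. By (\ref{e1}) and (H1), the
corresponding solutions form a Cauchy sequence. By (H3), (H4) and Lemma \ref{clos}, the limit is a solution.
\end{proof}

\begin{theorem}\label{stab}
Assume {\rm(F)}. Let $f$ be uniformly Lipschitz in $y$, with $E\int_0^T|f(t,0)|\,dt<\infty$. Let $Y^n$ and $Y$ solve
{\rm RBSDE}$(\xi_n,f,A_n)$ and {\rm RBSDE}$(\xi,f,A)$. If $A_n\to A$ and $\xi_n\to\xi$ in $L^1$, then $Y^n_t\to Y_t$ in $L^1$ for
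every $t$.
\end{theorem}
\begin{proof}
Let $J^n_0$ be the retraction associated with $A_n$. Since $A_n\to A$, we have $J^n_0x\to x$ for $x\in C$. Suppose first that
$f=\varphi$ does not depend on $y$. If $\varphi$ and $\xi$ are bounded and $\xi_n=J^n_0\xi$, the claim follows from (\ref{e2}) and
Proposition \ref{relax}. Integrable data are reduced to this case by (\ref{e1}), because $|\xi_n-J^n_0\xi'|\le|\xi_n-\xi'|$ for any
bounded approximation $\xi'$ of $\xi$.

In general, let $\tilde Y^n$ solve RBSDE$(\xi_n,f(\cdot,Y),A_n)$. We have just shown that $\tilde Y^n_t\to Y_t$ in $L^1$, and
$E|\tilde Y^n_t|$ is uniformly bounded by (\ref{e2}). By (\ref{e1}) and dominated convergence,
\[
E|Y^n_t-\tilde Y^n_t|\le e^{\kappa T}E\int_0^T|f(s,\tilde Y^n_s)-f(s,Y_s)|\,ds\to0.\qedhere
\]
\end{proof}

In particular, let $\Psi$ be topical and semialgebraic with $\Psi\xi=\xi$. By Lemma \ref{alg} and Proposition \ref{class}, the
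solutions of the penalized equations
\[
dY^n_t=-f(t,Y^n_t)\,dt+n(Y^n_t-\Psi Y^n_t)\,dt+dM^n_t,\qquad Y^n_T=\xi,
\]
converge to the solution of RBSDE$(\xi,f,N_\Pi)$.

\section{Characterization of the filtration and stochastic games}\label{sec6}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\BF$ be a filtration in which all martingales are continuous. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\BF$ has no triple point and no sticky point.
\item[\rm(ii)] For every $d$, every admissible $A$ and all $\xi,f$ satisfying {\rm(H1)--(H4)}, {\rm RBSDE}$(\xi,f,A)$ has exactly
one solution.
\item[\rm(iii)] Let $\Pi_n,\Pi$ be reflections with $\Pi_n\to\Pi$ uniformly, let $E\int_0^T|\varphi|\,dt<\infty$, and let
$\xi_n\to\xi$ in $L^1$. If $Y^n$ and $Y$ are classical solutions of {\rm RBSDE}$(\xi_n,\varphi,N_{\Pi_n})$ and
{\rm RBSDE}$(\xi,\varphi,N_\Pi)$, then $Y^n_0\to Y_0$ in $L^1$.
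\end{enumerate}
If there is a sticky point, {\rm(ii)} and {\rm(iii)} fail with $d=3$. If there is a triple point, they fail with $d=6$ and zero
coefficient.
\end{theorem}
\begin{proof}
By Theorems \ref{exist} and \ref{stab} and Proposition \ref{class}, (i) implies (ii) and (iii).

Suppose that (i) fails. Let $L\not\equiv0$ be the increasing process of a sticky or triple point. By stopping we may assume that
$L$ and the associated processes in $\Sigma$ are bounded. Put $Z_t=E_t(L_T-L_t)$. We shall construct reflections
$\Pi_\varepsilon$, $\varepsilon\ge0$, and classical solutions $Y^\varepsilon$ for $N_{\Pi_\varepsilon}$ with a common coefficient,
such that
\begin{equation}\label{gap}
|\Pi_\varepsilon-\Pi_0|\le\varepsilon,\qquad|Y^\varepsilon-(Y^0+Z)|\le\varepsilon,\qquad\varepsilon>0.
\end{equation}
Since $Z_T=0$ and $EZ_0>0$, this disproves (iii). By Lemma \ref{clos}, $Y^0+Z$ is a second solution of the equation solved by
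$Y^0$, which disproves (ii).

\emph{Sticky point.} Let $R\in\Sigma$ with $dK^R=dL=\rho\,dt$. On $\BR^3$ define the topical map
\[
\Pi_\varepsilon x=\big(y_1,\,y_2,\,y_1\wedge(y_2+\varepsilon)\big),\qquad
y_1=x_1\vee(x_2\wedge x_3),\quad y_2=x_2\wedge(x_1\vee x_3).
\]
If $x_1\ge x_2$, then $(y_1,y_2)=(x_1,x_2)$ and $x_3$ is irrelevant. If $x_1<x_2$, all coordinates of $\Pi_\varepsilon x$ equal the
median of $x$. Hence $\Pi_\varepsilon$ is a reflection. All its cones contain $\BR e_3$, and the cone at a constant vector contains
every $\beta$ with $\beta_1<\beta_2$ and median $0$. Put
\[
\varphi=\rho\,(-2,2,0),\qquad Y^0=(R,0,0),\qquad Y^\varepsilon=(R,0,R\wedge\varepsilon)+Z .
\]
These processes take values in the ranges of $\Pi_0$ and $\Pi_\varepsilon$. By Tanaka's formula,
$K^{R\wedge\varepsilon}=L-l^\varepsilon$, where $l^\varepsilon$ increases only on $\{R=\varepsilon\}$. Therefore
\[
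dK^{Y^0}+\varphi\,dt=(-1,2,0)\,dL,\qquad dK^{Y^\varepsilon}+\varphi\,dt=(-2,1,0)\,dL-e_3\,dl^\varepsilon .
\]
The measure $dL$ is carried by $\{R=0\}$, where $Y^0$ and $Y^\varepsilon$ have equal coordinates. So both are classical solutions,
and (\ref{gap}) holds.

\emph{Triple point.} Let $R^1,R^2,R^3$ form a triple point, and let $\varphi=0$. Write $x=(p,q)\in\BR^3\times\BR^3$, and let
$\{i,j,k\}=\{1,2,3\}$. Define the topical map $\Pi_\varepsilon x=(p',q')$ by
\[
c(x)=\min_k\max(p_i,p_j,q_k),\qquad p'_k=p_k\vee c(x),\qquad q'_k=(p'_i\vee p'_j)\wedge(c(x)+\varepsilon).
\]
There are two cases. If $p_k>c(x)$ for some $k$, then the minimum is attained at that $k$, and
\[
p'_k=p_k,\qquad p'_i=p'_j=q'_k=\max(p_i,p_j,q_k)=c(x),\qquad q'_i=q'_j=p_k\wedge(c(x)+\varepsilon).
\]
Here $q_i$ and $q_j$ are irrelevant. Otherwise all coordinates of $\Pi_\varepsilon x$ equal $c(x)$. In both cases, replacing $x$ by
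$\Pi_\varepsilon x+\theta(x-\Pi_\varepsilon x)$ changes neither the case nor the value of $\Pi_\varepsilon$. So $\Pi_\varepsilon$ is a
reflection. Its cone at a constant vector is $\{(p,q):p\le0,\ c(p,q)=0\}$. Put
\[
Y^0=(R^1,R^2,R^3,0,0,0)+Z,\qquad Y^\varepsilon=\big((R^k)_k,\,((R^i+R^j)\wedge\varepsilon)_k\big)+2Z .
\]
They take values in the ranges of $\Pi_0$ and $\Pi_\varepsilon$. The measure $dL$ is carried by $\{R^1=R^2=R^3=0\}$, and on this set
\[
dK^{Y^0}=(0,0,0,-1,-1,-1)\,dL,\qquad dK^{Y^\varepsilon}=(-1,-1,-1,0,0,0)\,dL .
\]
Both directions belong to the cone. The only other finite variation terms are the local times of $R^k$ at level $\varepsilon$.
They act on the irrelevant coordinates $q_i,q_j$, so their directions also lie in the appropriate cone. Thus $Y^0$ and
$Y^\varepsilon$ are classical solutions, and (\ref{gap}) holds.
\end{proof}

\subsection{Stochastic games with vanishing stage duration}

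Consider a finite set of states and finite action sets for two players. Let $\mathcal E$ be the set of triples
$e=(i,\alpha,\beta)$ formed by a state and two actions. For each $e\in\mathcal E$ we are given
\begin{itemize}
\item a subprobability $p(\cdot|e)$ on the states, with defect $p_0(e)=1-\sum_jp(j|e)$;
\item a real number $c(e)$, for instance a switching cost;
\item a progressively measurable running payoff $g(e)$ with $E\int_0^T|g_t(e)|\,dt<\infty$;
\item a continuous adapted stopping payoff $X(e)$ with $E\sup_t|X_t(e)|<\infty$.
\end{itemize}
For each state $i$ we are also given a terminal payoff $\zeta(i)\in L^1(\FF_T)$.

The game with $n$ stages is played as follows. At time $t_k=kT/n$, $k<n$, the players know $\FF_{t_k}$, the current state and
the past play. They choose their actions simultaneously, possibly at random, and this determines $e$. The minimizer pays the
maximizer $c(e)+\int_{t_k}^{t_{k+1}}g_s(e)\,ds$. At time $t_{k+1}$ the state becomes $j$ with probability $p(j|e)$, or, with
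probability $p_0(e)$, the game ends with the payment $X_{t_{k+1}}(e)$. If the game reaches time $T$ in state $j$, the payment is
$\zeta(j)$. All randomizations are independent of $\FF_T$.

Let $\val$ denote the value of a matrix game in $(\alpha,\beta)$. By backward induction, the value of the game is $v^n_0$, where
$v^n_n=\zeta$ and
\begin{equation}\label{shap}
v^n_k(i)=\val\,E_{t_k}\Big(\int_{t_k}^{t_{k+1}}g_s(e)\,ds+c(e)+\sum_jp(j|e)v^n_{k+1}(j)+p_0(e)X_{t_{k+1}}(e)\Big).
\end{equation}
We assume that the terminal payoff is compatible with the game, that is,
\begin{equation}\label{compat}
\zeta(i)=\val w_T(i,\cdot,\cdot),\qquad\mbox{where}\quad w_T(e)=c(e)+\sum_jp(j|e)\zeta(j)+p_0(e)X_T(e).
\end{equation}
For a classical Dynkin game this says that $\zeta$ lies between the terminal values of the barriers. It also holds when $c$,
$p_0$ and $\zeta$ vanish.

\begin{theorem}\label{game}
Assume {\rm(F)} and {\rm(\ref{compat})}. Then $v^n_0$ converges in $L^1$ as $n\to\infty$. If moreover
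$X_t=E_t(X_T+\int_t^T\chi_s\,ds)$ for a progressively measurable $\chi$ with $E\int_0^T|\chi|\,dt<\infty$, then
\[
\lim_{n\to\infty}v^n_0(i)=\val w_0(i,\cdot,\cdot).
\]
Here $(w,X)$ is the unique solution of {\rm RBSDE}$((w_T,X_T),(g,\chi),N_\Pi)$, and $\Pi$ is a reflection which depends only on
$p$ and $c$.
\end{theorem}
\begin{proof}
On $\BR^{\mathcal E}\times\BR^{\mathcal E}$ define
\[
\Psi(w,x)=\Big(\Big(c(e)+\sum_jp(j|e)\val w(j,\cdot,\cdot)+p_0(e)x(e)\Big)_{e\in\mathcal E},\ x\Big).
\]
This map is topical and semialgebraic, and by (\ref{compat}) it fixes $\xi=(w_T,X_T)$. Let $\Pi$ be the reflection given by Lemma
\ref{alg}. Then the scheme (\ref{sch}) with $\Psi_n=\Psi$ is consistent with $N_\Pi$.

Suppose that $X$ has the stated form, and take $\varphi=(g,\chi)$. Then $Y^n=(w^n,X)$, and comparison with (\ref{shap}) shows that
$v^n_k(i)=\val w^n_{t_k}(i,\cdot,\cdot)$. The claim follows from Theorem \ref{lin}.

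For general $X$ and $\eta>0$, put $X^\eta_t=E_t\big(\eta^{-1}\int_t^{t+\eta}X_{s\wedge T}\,ds\big)$. This process has the stated
form, with $\chi$ the optional projection of $\eta^{-1}(X_t-X_{(t+\eta)\wedge T})$. Also $X^\eta_T=X_T$, so (\ref{compat}) is
preserved. We have $|X^\eta_t-X_t|\le E_t\omega(\eta)$, where $\omega$ is the modulus of continuity of $X$. By induction in
(\ref{shap}), replacing $X$ by $X^\eta$ changes $v^n_k$ by at most $E_{t_k}\omega(\eta)$. Since $E\omega(\eta)\to0$ as $\eta\to0$,
the sequence $(v^n_0)$ is Cauchy in $L^1$.
\end{proof}

Theorem \ref{game} needs no ergodicity of the transitions, no order or separation between the stopping payoffs, and no
exclusion of cost-free loops. By Proposition \ref{brown} it applies in every Brownian filtration.

\end{document}
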